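\documentclass[11pt, leqno, letterpaper]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Exact Moment Asymptotics for a Linear Stochastic Recursion]
{Exact asymptotics for the moments of a linear stochastic recursion with
Markovian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $x_{i+1}=a_ix_i+b_i$, where $a_i-1$ is a sampled geometric Brownian motion
and the $b_i$ are non-negative, i.i.d.\ and independent of the multipliers.
Pirjol and Zhu found the exponential growth rate of the positive integer moments
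of $x_n$ in a scaling limit, and showed that it has a phase transition. We obtain
the moments themselves, up to a factor $1+o(1)$, for every real order $q$ and all
values of the parameters. They behave as $Ce^{n\lambda_q}$ with an explicit
constant, except at one critical point, where they behave as
$Cn^{1/4}e^{n\lambda_q}$. The main step is a complete determination of the phase
diagram, which was previously known only numerically. There is exactly one
first-order curve, and it ends at a unique critical point with a quartic
degeneracy. We also find the scaling function near this point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quantity that is repeatedly compounded at a random rate and replenished by
random amounts obeys a linear stochastic recursion. For i.i.d.\ coefficients the
theory of such recursions goes back to Kesten \cite{Kesten}; see also
\cite{Goldie}. This paper is about the non-stationary model
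\begin{equation}\label{model}
x_{i+1}=a_ix_i+b_i,\qquad a_i=1+\rho e^{\sigma W_i-\frac12\sigma^2t_i},
\end{equation}
in which $W_i$ is the value at $t_i=i\tau$ of a standard Brownian motion,
$\rho,\sigma,x_0>0$ are deterministic, and the $b_i\ge0$ are i.i.d.\ and
independent of the Brownian motion. When $b_i\equiv0$, the variable $x_n$ is the
bank account of the Black--Derman--Toy model \cite{BDT}, and $\E[x_n]/x_0$ is the
grand partition function of a one-dimensional lattice gas with long-range
attraction \cite{DPI,DPII}. The moments grow exponentially in $n$ when
$\sigma^2\tau$ is scaled so that
\begin{equation}\label{beta}
\beta=\tfrac12\sigma^2\tau n^2
\end{equation}
stays fixed.

The model was introduced by Pirjol \cite{DPI}, who observed a sudden explosion of
its moments and explained it in \cite{DPII} by the condensation of the lattice
gas. Pirjol and Zhu \cite{PZ} proved that, for positive integers $q$, the Lyapunov
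exponent
\[
\lambda_q=\lim_{n\to\infty}\frac1n\log\E[x_n^q]
\]
exists and solves a variational problem, which they reduced to a maximization in
one variable. Their method was later applied to the integer moments of the
discretized Hull--White model \cite{PZHW}, and to the first moment of
\eqref{model} with an Ornstein--Uhlenbeck driver \cite{OU}. These results concern
integer moments and determine them up to a factor $e^{o(n)}$.

The phase diagram is also only partly established. It is proved in
\cite[Section 7]{PZ} that there is a first-order transition for small $\rho$ and
none for large $\rho$. Numerically, the two regimes meet at a single critical
point
\begin{equation}\label{numerics}
\rho_c\approx0.12328,\qquad\beta_c\approx5.12013 .
\end{equation}
The intermediate range of $\rho$ and the uniqueness of the critical point are
explicitly left open in \cite{PZ}, and to our knowledge they have not been settled
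since.

We settle both questions (Theorem~\ref{thm:phase}), and use the answer to replace
the logarithmic asymptotics by exact ones. Our main result,
Theorem~\ref{thm:main}, states that for every real $q\ne0$ and all $\rho,\beta>0$,
\begin{equation}\label{headline}
\E[x_n^q]=(1+o(1))\,C\,e^{n\lambda_q}\times
\begin{cases}1,&(\rho,q\beta)\ne(\rho_c,\beta_c),\\
n^{1/4},&(\rho,q\beta)=(\rho_c,\beta_c),\end{cases}
\end{equation}
with an explicit constant $C\in(0,\infty)$. The additive noise, which has no
effect on $\lambda_q$, enters $C$ through the $q$th moment of a perpetuity.

The proof treats $\E[x_n^q]$ as a Gaussian integral. We follow the general scheme
of Laplace's method in function space, developed by Ellis and Rosen
\cite{ER1,ER2} for both degenerate and nondegenerate extrema. To reach
\eqref{headline} in this way, one has to know how many maximizers there are and
how degenerate they can be. This amounts to showing that the bifurcation curve of
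a two-point boundary value problem is either monotone or exactly S-shaped.
Questions of this kind have a long history in combustion theory; see
\cite{KL,HW}. Here we write the derivative of the time map as a multiplicative
convolution and observe that one of the factors is log-concave. The mechanism is
that of Ibragimov's theorem \cite{Ibragimov}, by which convolution with a
log-concave function preserves unimodality. We prove directly the strict form
that we need. No numerical input is used.

Section~\ref{sec:LD} establishes the existence of $\lambda_q$ for real $q$ and any
continuous Gaussian driver. Section~\ref{sec:var} returns to Brownian motion and
solves the variational problem, and Section~\ref{sec:phase} determines the phase
diagram. The exact asymptotics are given in Section~\ref{sec:exact}, and the
neighborhood of the critical point is studied in Section~\ref{sec:crit}. The
Appendix contains the analysis of the Gaussian integral.

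\section{Lyapunov Exponents of Real Order}\label{sec:LD}

Throughout the paper $q\neq0$ is real, and we assume
\begin{equation}\label{noise}
\E[b_0^q]<\infty\ \text{ if }q>0,\qquad\E[\log(1+b_0)]<\infty\ \text{ if }q<0 .
\end{equation}
Unless stated otherwise, the $n$th model has parameters $(\rho_n,\beta_n)$ that
converge to some $(\rho,\beta)\in(0,\infty)^2$. A subscript $n$ on a function of
the parameters means that it is evaluated at $(\rho_n,\beta_n)$.

In this section $Y$ is any centered Gaussian process on $[0,1]$ with continuous
paths, independent of the $b_i$. Its covariance is $K$ and its Cameron--Martin
space is $\cH$. Put $\epsilon=\sqrt{2\beta_n/n}$ and $u_i=i/n$, and take
\begin{equation}\label{general}
a_i=1+\rho_n\exp\big(\epsilon Y(u_i)-\tfrac12\epsilon^2K(u_i,u_i)\big),\qquad 0\le i<n .
\end{equation}
By Brownian scaling, \eqref{model} is the case where $Y$ is a standard Brownian
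motion. Let
\[
\ell(u)=\log(1+\rho e^u),\qquad
S(h)=q\int_0^1\ell(h(t))\,dt-\frac1{4\beta}\|h\|_\cH^2 .
\]
The function $\ell$ is positive and convex, $\ell'=1-e^{-\ell}$, and its first
three derivatives are bounded by $1$ in absolute value. Also
$\ell_n(u)=\ell(u+\log(\rho_n/\rho))$.

\begin{theorem}\label{thm:LD}
For the multipliers \eqref{general},
\[
\lambda_q:=\lim_{n\to\infty}\frac1n\log\E[x_n^q]=\max_{h\in\cH}S(h).
\]
If $O\subset C[0,1]$ is open and contains every maximizer of $S$, then
\begin{equation}\label{localize}
\limsup_{n\to\infty}\frac1n\log\E[x_n^q;\ \epsilon Y\notin O]<\lambda_q .
\end{equation}
\end{theorem}

\begin{proof}
Solving the recursion gives
$x_n=a_0\cdots a_{n-1}\big(x_0+\sum_{j<n}b_j/(a_0\cdots a_j)\big)$. For
$h\in C[0,1]$ set $\alpha_i=\ell_n\big(h(u_i)-\beta_nK(u_i,u_i)/n\big)$ and
\begin{equation}\label{Gn}
G_n(h)=\exp\Big(q\sum_{i<n}\big[\alpha_i-\ell_n(h(u_i))\big]\Big)\,
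\E\Big[\Big(x_0+\sum_{j<n}b_je^{-\alpha_0-\cdots-\alpha_j}\Big)^q\Big].
\end{equation}
Then
\begin{equation}\label{cond}
\E[x_n^q\mid Y]=G_n(\epsilon Y)\exp\Big(q\sum_{i<n}\ell_n(\epsilon Y(u_i))\Big).
\end{equation}
The exponent in the first factor of \eqref{Gn} is bounded uniformly in $n$ and
$h$. The second factor lies between $x_0^q$ and $\E[(x_0+\sum_{j<n}b_j)^q]$. For
$q>0$ this expectation is at most $(n+1)^q(x_0^q+n\E[b_0^q])$. For $q<0$ it is at
least $e^{-o(n)}$, because $\log(1+b_j)=o(j)$ almost surely by \eqref{noise} and
the Borel--Cantelli lemma. Hence $\sup_h|\log G_n(h)|=o(n)$.

Let $\Phi_0(h)=q\int_0^1\ell(h)$ and $\omega_n(h)=\sup_{|s-t|\le1/n}|h(s)-h(t)|$.
We have shown that
\begin{equation}\label{Dn}
\E[x_n^q\mid Y]=e^{n\Phi_0(\epsilon Y)+D_n},\qquad
|D_n|\le n|q|\,\omega_n(\epsilon Y)+o(n),
\end{equation}
where the $o(n)$ is deterministic.

If $N(Y)$ is a supremum of centered Gaussian variables with variances at most
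$\varsigma^2$, Gaussian concentration \cite{Ledoux} gives
$\log\E e^{rN(Y)}\le r\E N(Y)+r^2\varsigma^2/2$ for $r>0$. We apply this with
$r=kn\epsilon$, first to $N=\|\cdot\|_\infty$ and then to $N=\omega_n$, for which
$\varsigma\to0$. For every $k>0$ we obtain
\begin{equation}\label{conc}
\limsup_{n\to\infty}\frac1n\log\E e^{kn\|\epsilon Y\|_\infty}<\infty,\qquad
\lim_{n\to\infty}\frac1n\log\E e^{k|D_n|}=0 .
\end{equation}

By Schilder's theorem for Gaussian measures \cite[Section 3.4]{DS}, the laws of
$\epsilon Y$ satisfy a large deviations principle in $C[0,1]$ with speed $n$ and
good rate function $\|h\|_\cH^2/(4\beta)$. Let $\Phi$ be continuous with
$|\Phi(h)|\le C(1+\|h\|_\infty)$. The first part of \eqref{conc} is the moment
condition in Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, so
\[
\frac1n\log\E e^{pn\Phi(\epsilon Y)}\to
\Theta(p):=\max_{h\in\cH}\Big\{p\Phi(h)-\frac{\|h\|_\cH^2}{4\beta}\Big\}.
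\]
The maximum is attained because $\|h\|_\infty\le C\|h\|_\cH$ and closed balls of
$\cH$ are compact in $C[0,1]$. The function $\Theta$ is finite and convex, hence
continuous. For $p>1$, H\"older's inequality and the second part of \eqref{conc}
place all limit points of $\frac1n\log\E e^{n\Phi(\epsilon Y)+D_n}$ between
$p\Theta(1/p)$ and $\Theta(p)/p$. Letting $p\downarrow1$, we see that the limit
exists and equals $\Theta(1)$.

The choice $\Phi=\Phi_0$ proves the first claim. For the second, we may assume
$O^c\neq\emptyset$, and we take $\Phi=\Phi_0-\operatorname{dist}(\cdot,O^c)$. This
agrees with $\Phi_0$ outside $O$. The maximum $\Theta(1)$ is attained and no
maximizer of $S$ lies in $O^c$, so $\Theta(1)<\lambda_q$.
\end{proof}

\begin{remark}
Let $q>0$ and $I(f)=f\log f+(1-f)\log(1-f)$. Insert
$\ell(u)=\max_{0\le f\le1}\{f(u+\log\rho)-I(f)\}$ into $S$ and maximize over $h$
first. This gives
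\[
\lambda_q=q\sup_{0\le f\le1}\Big\{\log\rho\int_0^1f
+q\beta\int_0^1\!\!\int_0^1K(s,t)f(s)f(t)\,ds\,dt-\int_0^1I(f)\Big\}.
\]
For $K(s,t)=\min(s,t)$ and $q\in\mathbb N$ this is the formula of \cite{PZ}. For
the Ornstein--Uhlenbeck covariance and $q=1$ it is Theorem~1 of \cite{OU}.
\end{remark}

\section{Solution of the Variational Problem}\label{sec:var}

From now on $Y$ is a standard Brownian motion, so that
$\|h\|_\cH^2=\int_0^1h'^2$ and $h(0)=0$. Write
\[
c=\log(1+\rho),\qquad\theta=q\beta,\qquad\phi(s)=\frac1{1-e^{-s}},\qquad
\cD=\{v>0:c+\theta v^2>0\}.
\]
Note that $q\theta>0$. For $v\in\cD$ define
\begin{align}
T(v)&=\int_0^v\phi\big(c+\theta(v^2-y^2)\big)\,dy,\label{T}\\
\Lambda(v)&=c+\theta v^2-2\theta\int_0^vy^2\phi\big(c+\theta(v^2-y^2)\big)\,dy.\label{Lam}
\end{align}
Both functions are real analytic in $(v,\rho,\theta)$. For $\theta>0$, the
function $\Lambda$ is the one used in \cite[Section 5]{PZ}. An integration by
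parts gives
\[
\Lambda(v)=c+\theta v^2+v\log\rho-\int_0^v\log\big(e^{c+\theta(v^2-y^2)}-1\big)\,dy,
\]
and therefore
\begin{equation}\label{dLam}
\Lambda'(v)=2\theta v\,(1-T(v)),\qquad
\partial_\rho\Lambda(v)=\frac v\rho+\frac{1-T(v)}{1+\rho}.
\end{equation}
For real $v$, let $h_v$ be the solution of
\begin{equation}\label{ODE}
h''=-2\theta\,\ell'(h),\qquad h(0)=0,\qquad h'(0)=2\theta v .
\end{equation}
It exists for all times, since $\ell'$ is Lipschitz. Part (i) below extends the
reduction in \cite[Section 4]{PZ} to real $q$. The other parts prepare for the
exact asymptotics.

\begin{proposition}\label{prop:var}
Let $\cM$ be the set of maximizers of $q\Lambda$ on $\cD$.

(i) We have $\lambda_q=\max_\cD q\Lambda$. Every $d\in\cM$ satisfies $T(d)=1$, and
the maximizers of $S$ are the paths $h_d$ with $d\in\cM$.

(ii) For $v\in\cD$, we have $|S(h_v)-q\Lambda(v)|\le q\theta\,|T(v)-1|^3$.

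(iii) Let $T(d)=1$, and let $\chi$ solve $\chi''=-2\theta\ell''(h_d)\chi$ with
$\chi(0)=0$ and $\chi'(0)=1$. Then $\chi>0$ on $(0,1]$, and
\begin{equation}\label{endpoint}
\chi(1)=d\,\phi(c+\theta d^2),\qquad\ell(h_d(1))=c+\theta d^2 .
\end{equation}

(iv) If $(\rho_n,\theta_n)\to(\rho,\theta)$ and $d_n\in\cM_n$, then
$\operatorname{dist}(d_n,\cM)\to0$ and $\lambda_{q,n}\to\lambda_q$.
\end{proposition}

\begin{proof}
Put $y=h_v'/(2\theta)$. Conservation of energy in \eqref{ODE} gives
\begin{equation}\label{energy}
\ell(h_v)=c+\theta(v^2-y^2),\qquad
y'=-\ell'(h_v)=-\frac1{\phi(c+\theta(v^2-y^2))}.
\end{equation}
So for $v\in\cD$ the function $y$ decreases from $y(0)=v$ and vanishes exactly at
time $T(v)$. It follows that
\[
S(h_v)=q\Big(c+\theta v^2-2\theta\int_0^1y^2dt\Big),\qquad
\Lambda(v)=c+\theta v^2-2\theta\int_0^{T(v)}y^2dt .
\]
Since $|y(t)|\le|t-T(v)|$, this proves (ii).

A maximizer of $S$ satisfies the Euler--Lagrange equation, so it is some $h_v$,
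and it satisfies the natural boundary condition $y(1)=0$. By \eqref{energy}, the
latter holds if and only if $v\in\cD$ and $T(v)=1$. Thus, by (ii), $\lambda_q$ is
the maximum of $q\Lambda$ over the roots of $T=1$. Now $T(0+)=0$, and $T\to\infty$
at the right end of $\cD$. For $\theta>0$ this follows from $\phi\ge1$, and for
$\theta<0$ from $\phi(s)\ge1/s$. By \eqref{dLam}, the function $q\Lambda$
therefore attains its maximum on $\cD$, and does so only at roots of $T=1$. This
proves (i).

In (iii), $y$ solves the same linear equation as $\chi$, so
$\chi'y-\chi y'\equiv d$. On $[0,1)$ we have $y>0$ and $(\chi/y)'=d/y^2$. Hence
$\chi>0$ on $(0,1)$. Evaluating the Wronskian and \eqref{energy} at $t=1$ gives
\eqref{endpoint}.

Finally, a root $d$ satisfies $d=\int_0^1\ell'(h_d)\le1$, so
$\|h_d\|_\infty\le2|\theta|$. Hence $\ell'(-2|\theta|)\le d\le1$ and
$c+\theta d^2\ge\ell(-2|\theta|)$. The points $d_n$ therefore stay in a compact
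subset of $\cD$ for large $n$, and (iv) follows from the continuity of $\Lambda$.
\end{proof}

\section{The Phase Diagram}\label{sec:phase}

For $\theta>0$ we have
\begin{equation}\label{F}
T(v)=\frac{F(c,\sqrt\theta\,v)}{\sqrt\theta},\qquad
F(c,r)=\int_0^r\phi(c+r^2-y^2)\,dy .
\end{equation}
The roots of $T=1$ thus correspond to the solutions of $F(c,r)=\sqrt\theta$, and
everything depends on the shape of $F(c,\cdot)$. Subscripts $c,r,L$ on $F$ and
$\Psi$ denote partial derivatives. Let
\[
w(s)=-\phi'(s)=\frac1{4\sinh^2(s/2)} .
\]
Differentiating \eqref{F} gives
\begin{equation}\label{Fr}
F_r=\phi(c)+2rF_c,\qquad F_c=-\int_0^rw(c+r^2-y^2)\,dy<0 .
\end{equation}
After the substitution $y=r\sqrt{1-t}$, this becomes $F_r(c,r)=\Psi(c,r^2)$, where
\begin{equation}\label{Psi}
\Psi(c,L)=\phi(c)-\int_0^1\frac{g(Lt)}{t\sqrt{1-t}}\,dt,\qquad g(s)=s\,w(c+s).
\end{equation}

\subsection{Shape of the time map}

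The integral in \eqref{Psi} is a multiplicative convolution, and $\log g$ turns
out to be a concave function of $\log s$. This is the basis of the next lemma.

\begin{lemma}\label{lem:unimodal}
For each $c>0$ there is a number $L_*(c)>0$ such that $\Psi_L<0$ for
$0<L<L_*(c)$, $\Psi_L>0$ for $L>L_*(c)$, and $\Psi_{LL}(c,L_*(c))>0$.
\end{lemma}

\begin{proof}
The function
\[
m(s)=\frac{sg'(s)}{g(s)}=1-\frac s{c+s}\cdot(c+s)\coth\frac{c+s}2
\]
is strictly decreasing on $(0,\infty)$, because both factors in the product are
positive and strictly increasing. Differentiate \eqref{Psi} and integrate by
parts, using $g(Lt)-g(L)$ as a primitive of $Lg'(Lt)$. Since $g(0)=0$,
\[
-L\Psi_L=\int_0^1\frac{Lg'(Lt)}{\sqrt{1-t}}\,dt
=g(L)+\frac12\int_0^1\frac{g(L)-g(Lt)}{(1-t)^{3/2}}\,dt .
\]
Therefore $\Psi_L=-w(c+L)\,Q(L)$, where
\[
Q(L)=1+\frac12\int_0^1\frac{1-R(L,t)}{(1-t)^{3/2}}\,dt,\qquad
R(L,t)=\frac{g(Lt)}{g(L)}=t\,\frac{w(c+Lt)}{w(c+L)} .
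\]
The function $R$ is smooth on $[0,\infty)\times[0,1]$ and $R(L,1)=1$, so we may
differentiate under the integral sign. For $L>0$ and $0<t<1$,
\[
\partial_LR=R\,\frac{m(Lt)-m(L)}L>0 .
\]
Hence $Q'<0$. We have $Q(0)=2$. As $L\to\infty$, $R(L,t)$ increases to $\infty$
for each $t\in(0,1)$, so $Q(L)\to-\infty$ by monotone convergence. Thus $Q$ has
exactly one zero $L_*$, and there $\Psi_{LL}=-w(c+L_*)Q'(L_*)>0$.
\end{proof}

\begin{lemma}\label{lem:S}
There is a number $c_*\in(0,\infty)$ with the following properties.

(i) If $c>c_*$, then $F_r>0$ for all $r>0$.

(ii) If $c=c_*$, then $F_r>0$ except at one point $r_c$, where $F_r=F_{rr}=0$ and
$F_{rrr}>0$.

(iii) If $c<c_*$, then $F_r$ has exactly two zeros $r_-<r_+$. It is negative
between them and positive elsewhere. Moreover, $r_\pm\to r_c$ as $c\uparrow c_*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unimodal} and the implicit function theorem, $L_*(c)$ and
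$\psi(c):=\Psi(c,L_*(c))=\min_L\Psi(c,L)$ are analytic. By \eqref{Fr},
$F_c=(\Psi(c,r^2)-\phi(c))/(2r)$. Differentiating in $r$, we get
\begin{equation}\label{Psic}
\Psi_c=\Psi_L+\frac{\phi(c)-\Psi}{2L}.
\end{equation}
Since $\Psi<\phi(c)$ for $L>0$, this shows that $\psi'(c)>0$.

Using $(1-t)^{-1/2}\ge1+t/2$ in \eqref{Psi}, we find
\[
\psi(c)\le\Psi(c,1)\le\phi(c+1)-\frac12\int_0^1t\,w(c+t)\,dt .
\]
The right side tends to $-\infty$ as $c\to0$, because $w(t)\sim t^{-2}$ at $0$. In
the other direction, $w(c+s)\le e^{-c}\phi(c)^2e^{-s}$. Splitting the integral at
$t=1/2$ gives
\[
L\int_0^1\frac{e^{-Lt}}{\sqrt{1-t}}\,dt\le\sqrt2\,(1+Le^{-L/2})\le3 .
\]
So $\psi(c)\ge1-3e^{-c}\phi(c)^2$, which is positive for large $c$. Hence $\psi$
has exactly one zero $c_*$, and (i) follows.

At $c=c_*$, put $r_c=\sqrt{L_*(c_*)}$. At this point $F_{rr}=2r_c\Psi_L=0$ and
$F_{rrr}=4r_c^2\Psi_{LL}>0$, which gives (ii).

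For $c<c_*$, the function $\Psi(c,\cdot)$ decreases from $\phi(c)>0$ to a negative
minimum and then increases. It must become positive again, because $F(c,r)\ge r$
is unbounded. So $F_r$ has the stated signs. For small $\eta>0$ we have
$\Psi(c_*,(r_c\pm\eta)^2)>0$, and this persists for $c$ near $c_*$. The interval
$[r_-,r_+]$ contains $\sqrt{L_*(c)}$, which tends to $r_c$. Hence
$[r_-,r_+]\subset(r_c-\eta,r_c+\eta)$ for $c$ close to $c_*$.
\end{proof}

\subsection{The transition curve and the critical point}

We define
\[
\rho_c=e^{c_*}-1,\qquad\beta_c=F(c_*,r_c)^2,\qquad d_c=r_c/\sqrt{\beta_c}.
\]
Equivalently, $(c_*,r_c^2)$ is the unique solution in $(0,\infty)^2$ of
$\Psi=\Psi_L=0$.

\begin{theorem}\label{thm:phase}
There is a strictly decreasing real analytic function $\beta_{\rm cr}$ on
$(0,\rho_c)$, with $\beta_{\rm cr}(\rho)\to\beta_c$ as $\rho\uparrow\rho_c$, such
that the following holds for all $\rho,\beta>0$ and $q\ne0$.

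(i) If $\rho<\rho_c$ and $q\beta=\beta_{\rm cr}(\rho)$, then $\cM$ consists of two
points $d_1<d_2$, and $T'>0$ at both. The derivative $\partial_\rho\lambda_q$
jumps by $q(d_2-d_1)/\rho$ across the curve.

(ii) If $(\rho,q\beta)=(\rho_c,\beta_c)$, then $\cM=\{d_c\}$ and
\[
T'(d_c)=T''(d_c)=0,\qquad\gamma:=T'''(d_c)>0 .
\]

(iii) In all other cases $\cM$ is a single point $d$, with $T'(d)>0$, and
$\lambda_q$ is real analytic in $(\rho,\beta,q)$ in a neighborhood of the given
parameters.
\end{theorem}

\begin{proof}
Suppose first that $\theta<0$. In $T(v)=v\int_0^1\phi(c+\theta v^2(1-y^2))\,dy$
the integrand increases with $v$. So $T'>0$, and $T=1$ has one root.

Now let $\theta>0$, so that $T'(v)=F_r(c,\sqrt\theta\,v)$. If $\rho\ge\rho_c$, then
$F(c,\cdot)$ increases strictly from $0$ to $\infty$, and again there is one root.
By Lemma~\ref{lem:S}, $T'$ is positive at this root unless
$(\rho,\theta)=(\rho_c,\beta_c)$. In that case (ii) holds, with
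$\gamma=\beta_cF_{rrr}(c_*,r_c)$.

Let $\rho<\rho_c$. If $\sqrt\theta\notin[F(c,r_+),F(c,r_-)]$, there is one root,
and $T'>0$ there. For $\sqrt\theta$ in this interval, let $r_1\le r_-$ and
$r_2\ge r_+$ be the smallest and the largest solutions of $F=\sqrt\theta$. A third
solution, if there is one, gives a local minimum of $\Lambda$. So only
$d_j=r_j/\sqrt\theta$, $j=1,2$, can belong to $\cM$. By \eqref{dLam},
\[
\Delta(c,\theta):=\Lambda(d_2)-\Lambda(d_1)
=\int_{r_1}^{r_2}2r\Big(1-\frac{F(c,r)}{\sqrt\theta}\Big)dr .
\]
This function is continuous. It is negative when $\sqrt\theta=F(c,r_+)$ and
positive when $\sqrt\theta=F(c,r_-)$. Strictly between these values, $r_1$ and
$r_2$ are simple roots, and so they are analytic in $(c,\theta)$. The integrand
vanishes at both endpoints, so
\[
\partial_\theta\Delta=\theta^{-3/2}\int_{r_1}^{r_2}rF\,dr>0,\qquad
\partial_c\Delta=-2\theta^{-1/2}\int_{r_1}^{r_2}rF_c\,dr>0 .
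\]
Thus $\Delta(c,\cdot)$ has exactly one zero $\beta_{\rm cr}(\rho)$, which is
analytic and strictly decreasing in $\rho$. It lies strictly between $F(c,r_+)^2$
and $F(c,r_-)^2$, and therefore tends to $\beta_c$ as $\rho\uparrow\rho_c$.

For $\theta\le\beta_{\rm cr}$ we have $r_1<r_-$, and for
$\theta\ge\beta_{\rm cr}$ we have $r_2>r_+$. In all cases, therefore, $T'>0$ on
$\cM$, and $\cM$ has two points only when $\theta=\beta_{\rm cr}$.

A simple root of $T=1$ extends to an analytic function of $(\rho,\theta)$. By
Proposition~\ref{prop:var}(iv), the maximizers at nearby parameters lie on the
branches through the points of $\cM$. This gives the analyticity in (iii). Along a
branch, the $\rho$-derivative of $q\Lambda$ is $qd/\rho$ by \eqref{dLam}, which
gives the jump in (i).
\end{proof}

\begin{remark}
The computation of the critical exponent $1/2$ in \cite[Section 9]{PZ} divides by
the third derivative of the time map at the critical point. Its positivity is
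inferred there from the fact that the first derivative has a local minimum, which
shows only that it is non-negative. Theorem~\ref{thm:phase}(ii) supplies the
strict inequality.
\end{remark}

\section{Exact Asymptotics of the Moments}\label{sec:exact}

Introduce the perpetuity
\[
X=x_0+\sum_{j=0}^\infty\frac{b_j}{(1+\rho)^{j+1}} .
\]
Under \eqref{noise}, $X$ is almost surely finite and $0<\E[X^q]<\infty$. For $q>0$
this follows from Minkowski's inequality or from the subadditivity of $x^q$. For
$q<0$ it follows from $b_j\le e^{o(j)}$ and $X\ge x_0$. For $d\in\cM$ define
\begin{equation}\label{A}
A(d)=\E[X^q]\,\sqrt{\frac\rho{1+\rho}}\;
\frac{e^{-(q+1)\theta d^2/2}}{1-e^{-c-\theta d^2}} .
\end{equation}
We write $f_n\sim g_n$ if $f_n/g_n\to1$. The main result is the following.

\begin{theorem}\label{thm:main}
Fix $\rho,\beta>0$ and a real $q\ne0$, and assume \eqref{noise}. Let $n\to\infty$
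in the model \eqref{model} with the scaling \eqref{beta}.

(i) If $(\rho,q\beta)\ne(\rho_c,\beta_c)$, then
\begin{equation}\label{main1}
\E[x_n^q]\sim e^{n\lambda_q}\sum_{d\in\cM}\frac{A(d)}{\sqrt{T'(d)}} .
\end{equation}
The sum has two terms on the curve $q\beta=\beta_{\rm cr}(\rho)$ and one term
elsewhere.

(ii) If $(\rho,q\beta)=(\rho_c,\beta_c)$, then
\begin{equation}\label{main2}
\E[x_n^q]\sim A(d_c)\,\frac{\Gamma(1/4)}{2\sqrt\pi}
\Big(\frac{12\,q\beta_cd_c}\gamma\Big)^{1/4}n^{1/4}e^{n\lambda_q}.
\end{equation}
\end{theorem}

We deduce it from a reduction to a one-dimensional integral. This reduction holds
at every point of the phase diagram and allows the parameters to vary with $n$.

\begin{proposition}\label{prop:uniform}
Let $(\rho_n,\beta_n)\to(\rho,\beta)\in(0,\infty)^2$, and let $\cM$, $A$ and
$\theta$ refer to the limiting parameters. For every sufficiently small
$\delta>0$,
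\begin{equation}\label{uniform}
\E[x_n^q]\sim\sum_{d\in\cM}A(d)\sqrt{\frac{nq\theta d}\pi}
\int_{d-\delta}^{d+\delta}e^{nq\Lambda_n(v)}\,dv .
\end{equation}
\end{proposition}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:uniform} with constant parameters. In case (i),
Theorem~\ref{thm:phase} and \eqref{dLam} give
$q\Lambda''(d)=-2q\theta d\,T'(d)<0$ for each $d\in\cM$. By Laplace's method, the
corresponding integral in \eqref{uniform} is asymptotic to
$e^{n\lambda_q}\big(\pi/(nq\theta d\,T'(d))\big)^{1/2}$. This proves
\eqref{main1}. In case (ii), the same two results give
\[
q\Lambda(d_c+z)=\lambda_q-\frac{q\beta_cd_c\gamma}{12}z^4+O(|z|^5).
\]
Then \eqref{main2} follows from Laplace's method and the formula
$\int_{\mathbb R}e^{-kz^4}dz=\frac12\Gamma(\frac14)k^{-1/4}$.
\end{proof}

\begin{remark}
The constant can be checked in a limiting case. Let $b_i\equiv0$ and $x_0=1$. As
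$\rho\to\infty$, both $d$ and $T'(d)$ tend to $1$, so the constant in
\eqref{main1} tends to $e^{-q(q+1)\beta/2}$. On the other hand, if each $a_i$ is
replaced by $a_i-1$, then $x_n$ is log-normal and
\[
\log\E[x_n^q]=n\big(q\log\rho+q^2\beta/3\big)-q(q+1)\beta/2+O(1/n).
\]
\end{remark}

\section{Scaling near the Critical Point}\label{sec:crit}

Let $q>0$. For $(\rho,\theta)$ near $(\rho_c,\beta_c)$, put
\[
\mu=1-T(d_c),\qquad\nu=T'(d_c)=\Psi(c,\theta d_c^2),
\]
where $d_c$ is held fixed. Both vanish at the critical point. At that point,
\eqref{F}, \eqref{Fr} and \eqref{Psic} give
\begin{equation}\label{jac}
\rho\,\partial_\rho\mu=\frac1{2\beta_cd_c},\qquad
\partial_\theta\mu=\frac1{2\beta_c},\qquad
\partial_c\nu=\frac{\phi(c_*)}{2r_c^2},\qquad\partial_\theta\nu=0 .
\end{equation}
So $(\mu,\nu)$ are local analytic coordinates. They play the roles of the magnetic
field and the reduced temperature in the Curie--Weiss model.

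\begin{theorem}\label{thm:window}
Suppose that $(\rho_n,q\beta_n)\to(\rho_c,\beta_c)$, with
$n^{3/4}\mu_n\to\bar\mu\in\mathbb R$ and $n^{1/2}\nu_n\to\bar\nu\in\mathbb R$. Put
$k=q\beta_cd_c$. Then
\[
\E[x_n^q]\sim A(d_c)\sqrt{\frac k\pi}\;n^{1/4}e^{nq\Lambda_n(d_c)}
\int_{\mathbb R}\exp\Big(k\Big[2\bar\mu s-\bar\nu s^2-\frac\gamma{12}s^4\Big]\Big)ds .
\]
\end{theorem}

\begin{proof}
Let $e_n=|\mu_n|+|\nu_n|$. By \eqref{jac}, the parameters are within $O(e_n)$ of
the critical point. So, for small $z$,
\[
1-T_n(d_c+z)=\mu_n-\nu_nz-\frac\gamma6z^3+O(e_nz^2+z^4).
\]
Integrating \eqref{dLam}, we obtain
\begin{align*}
q\Lambda_n(d_c+z)-q\Lambda_n(d_c)={}&k\Big(2\mu_nz-\nu_nz^2-\frac\gamma{12}z^4\Big)\\
&+O\big((e_n+|z|)(|\mu_nz|+|\nu_n|z^2+z^4)\big).
\end{align*}
Substitute $v=d_c+n^{-1/4}s$ in \eqref{uniform} and take out the factor
$e^{nq\Lambda_n(d_c)}$. The integrand then converges pointwise to the one in the
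statement. If $\delta$ is small, it is bounded for large $n$ by
$\exp(C|s|+Cs^2-k\gamma s^4/24)$. The result follows by dominated convergence.
\end{proof}

As an application, take $q=1$, $x_0=1$ and $b_i\equiv0$. Expanding the product
$a_0\cdots a_{n-1}$ gives the partition function of the lattice gas of
\cite{DPI,DPII},
\[
\E[x_n]=\sum_{\mathcal A\subset\{0,\dots,n-1\}}\rho^{|\mathcal A|}
\exp\Big(\frac{2\beta}{n^2}\sum_{i,j\in\mathcal A,\ i<j}i\Big).
\]
Let $N_n=|\mathcal A|$ be the number of particles under the Gibbs measure with
these weights. Its critical fluctuations have the same form as those of the
Curie--Weiss magnetization \cite{EN}.

\begin{corollary}
At $(\rho,\beta)=(\rho_c,\beta_c)$, the variable $n^{-3/4}(N_n-nd_c)$ converges in
distribution to the law with density proportional to
$\exp(-\beta_cd_c\gamma s^4/12)$.
\end{corollary}

\begin{proof}
Fix $t\in\mathbb R$ and let $\rho_n=\rho_ce^{tn^{-3/4}}$. The expectation of
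$e^{tn^{-3/4}N_n}$ is the ratio of the partition functions at $\rho_n$ and at
$\rho_c$. By \eqref{jac}, we have $2k\bar\mu=t$ and $\bar\nu=0$. By \eqref{dLam},
$n(\Lambda_n(d_c)-\Lambda(d_c))=td_cn^{1/4}+o(1)$. Theorem~\ref{thm:window} now
shows that the moment generating function of $n^{-3/4}(N_n-nd_c)$ converges to
$\int e^{ts-k\gamma s^4/12}ds\big/\int e^{-k\gamma s^4/12}ds$.
\end{proof}

\section{Summary and conclusions}

We have determined the moments of the recursion \eqref{model} up to a factor
$1+o(1)$, for every real order and all values of the parameters. The singularities
of the Lyapunov exponent form a single analytic curve in the $(\rho,q\beta)$
plane, together with its endpoint. In particular, negative moments have no phase
transition. On the curve two phases contribute, with the weights in
\eqref{main1}. At the endpoint the moments gain a factor $n^{1/4}$. This confirms
the picture found numerically in \cite{DPII,PZ}. The critical point is
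characterized here by the equations $\Psi=\Psi_L=0$; we have not verified the
digits in \eqref{numerics} rigorously.

For other Gaussian drivers we have proved only the logarithmic asymptotics of
Theorem~\ref{thm:LD}. Our analysis of the phase diagram uses the explicit time map
\eqref{F}, and we do not know whether the critical point is unique in the
Ornstein--Uhlenbeck model of \cite{OU}.

\appendix

\section{Reduction to a one-dimensional integral}\label{app}

This Appendix proves Proposition~\ref{prop:uniform}. Let $B$ be a standard
Brownian bridge on $[0,1]$. Call a continuous function $V$ on $[0,1]$
\emph{admissible} if the solution of $\chi''=-2V\chi$, $\chi(0)=0$, $\chi'(0)=1$
is positive on $(0,1]$. This property is stable under small uniform perturbations
of $V$. We use the classical formula of Cameron--Martin and Gelfand--Yaglom
\cite{CM,GY}: for admissible $V$,
\begin{equation}\label{GY}
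\E\exp\Big(\int_0^1V(t)B(t)^2dt\Big)=\chi(1)^{-1/2}.
\end{equation}
Below, $h_{n,v}$ is the solution of \eqref{ODE} with parameters
$(\rho_n,\theta_n)$. Constants $C$ do not depend on $n$ or $v$, and $n$ is taken
large.

\subsection*{Step 1: Localization}

The set $\cM$ is finite by Theorem~\ref{thm:phase}. Fix $d\in\cM$ and write
$h=h_d$. By Proposition~\ref{prop:var}(iii), the function $\theta\ell''(h)$ is
admissible, and so is $\max(\theta,0)\ell''(h)$. Choose $\kappa>0$ so small that
$(1+\kappa)^3V$ is admissible, where
\[
V=\max(\theta,0)\,\ell''(h)+\kappa .
\]
Then choose $\eta>0$ with $|\theta|\eta<\kappa/2$.

Differentiating \eqref{ODE} in $v$ shows that $\partial_vh_v=2\theta\chi$ at
$v=d$, with $\chi$ as in Proposition~\ref{prop:var}(iii). Let
$J=[d-\delta,d+\delta]$. For small $\delta$, the intervals around different points
of $\cM$ are disjoint, and for all $v\in J$,
\[
v\in\cD_n,\qquad\|h_{n,v}-h\|_\infty\le\eta,\qquad
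C^{-1}\le|\partial_vh_{n,v}(1)|\le C .
\]
Next choose $\eta_0\in(0,\eta]$ so that the image of $J$ under
$v\mapsto h_{n,v}(1)$ contains the interval $(h(1)-\eta_0,h(1)+\eta_0)$. Let $O_d$
be the open ball in $C[0,1]$ with center $h$ and radius $\eta_0$. We may assume
that these balls are disjoint. By \eqref{localize}, there is an $\eta_1>0$ such
that
\begin{equation}\label{sumballs}
\E[x_n^q]=\sum_{d\in\cM}\E[x_n^q;\ \epsilon Y\in O_d]
+O\big(e^{n(\lambda_q-\eta_1)}\big).
\end{equation}

\subsection*{Step 2: Conditioning on the endpoint}

Write $Y(t)=tY(1)+B(t)$, with $B$ independent of $Y(1)$. On the event
$\{\epsilon Y\in O_d\}$ we have $\epsilon Y(1)=\bar h(1)$, where $\bar h=h_{n,v}$
for a unique $v\in J$. Condition on this endpoint, and shift the bridge by
$\epsilon^{-1}(\bar h(t)-t\bar h(1))$. The Gaussian density of the endpoint,
multiplied by the Cameron--Martin density of the shift, is
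\[
\frac1{\sqrt{2\pi}\,\epsilon}
\exp\Big(-\frac1{2\epsilon^2}\int_0^1\bar h'^2+\frac1\epsilon\int_0^1\bar h''B\Big).
\]
Here $1/(2\epsilon^2)=n/(4\beta_n)$ and
$\bar h''/\epsilon=-nq\epsilon\,\ell_n'(\bar h)$. Put $Z=\bar h+\epsilon B$, and
expand $\ell_n(Z(u_i))$ in \eqref{cond} by Taylor's formula. This gives the exact
identity
\begin{equation}\label{local}
\E[x_n^q;\ \epsilon Y\in O_d]=\sqrt n\int_JA_n(v)\,e^{nS_n(h_{n,v})}\,dv,
\end{equation}
where
\[
A_n(v)=\frac{|\partial_vh_{n,v}(1)|}{\sqrt{4\pi\beta_n}}\;
\E\big[\mathbf 1_{O_d}(Z)\,G_n(Z)\,e^{P_0+P_1+P_2}\big]
\]
and
\begin{align*}
P_0&=q\Big[\sum_{i<n}\ell_n(\bar h(u_i))-n\int_0^1\ell_n(\bar h)\Big],\\
P_1&=q\epsilon\Big[\sum_{i<n}\ell_n'(\bar h(u_i))B(u_i)-n\int_0^1\ell_n'(\bar h)B\Big],\\
P_2&=\frac{\theta_n}n\sum_{i<n}\ell_n''(\zeta_i)B(u_i)^2 .
\end{align*}
Each $\zeta_i$ lies between $\bar h(u_i)$ and $Z(u_i)$.

\subsection*{Step 3: The amplitude}

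We claim that $A_n$ is bounded on $J$, uniformly in $n$, and that
\begin{equation}\label{amp}
A_n(v_n)\to A(d)\sqrt{q\theta d/\pi}\qquad\text{whenever }v_n\to d .
\end{equation}
We treat the factors in turn.

By the trapezoidal rule, $P_0=-\frac q2[\ell_n(\bar h(1))-\ell_n(0)]+O(1/n)$. So
$P_0$ is bounded, and by \eqref{endpoint} it tends to $-q\theta d^2/2$ along
$v_n$.

On $O_d$ the numbers $\alpha_i$ in \eqref{Gn} are bounded below by a positive
constant. The sum inside the expectation in \eqref{Gn} is therefore dominated by a
perpetuity with a fixed discount factor, and $G_n$ is bounded on $O_d$. Along
$v_n$ we have $Z\to h$ uniformly, almost surely. Hence $\mathbf 1_{O_d}(Z)\to1$,
and $\alpha_i\to c$ for each fixed $i$. By dominated convergence,
\[
G_n(Z)\to\E[X^q]\exp\Big(-\theta\int_0^1t\,\ell'(h(t))\,dt\Big)
=\E[X^q]\,e^{-h(1)/2}.
\]
The last equality follows by parts from $h''=-2\theta\ell'(h)$ and $h'(1)=0$.

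Next, write $B(t)=\int_0^1(\mathbf 1_{s<t}-t)\,dY(s)$. Then
$P_1=q\epsilon\int_0^1p_n(s)\,dY(s)$, where $p_n(s)$ is $n$ times the error of the
Riemann sum for the function $t\mapsto\ell_n'(\bar h(t))(\mathbf 1_{s<t}-t)$. Thus
$|p_n(s)|$ is at most the total variation of this function, which is bounded. So
$P_1$ is a centered Gaussian variable with variance $O(1/n)$.

Along $v_n$ we have $P_2\to\theta\int_0^1\ell''(h)B^2$ almost surely. It remains
to prove uniform integrability. On $\{Z\in O_d\}$ we have
$|\zeta_i-h(u_i)|\le\eta$. By the choice of $\eta$, this gives
$\theta_n\ell_n''(\zeta_i)\le V(t)$ for $t\in[u_i,u_{i+1}]$. Since $V>0$,
\[
P_2\le(1+\kappa)\int_0^1VB^2+CU_n,\qquad
U_n=\int_0^1\big(B(t)-B(\lfloor nt\rfloor/n)\big)^2dt .
\]
Each increment in $U_n$ is a centered Gaussian variable with variance at most
$1/n$. Jensen's inequality gives $\E e^{rU_n}\le(1-2r/n)^{-1/2}$ for $0<r<n/2$. By
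H\"older's inequality,
\[
\E\big[\mathbf 1_{O_d}(Z)e^{(1+\kappa)(P_1+P_2)}\big]
\le\Big(\E e^{(1+\kappa)^3\int VB^2}\Big)^{\frac1{1+\kappa}}
\Big(\E e^{\frac{(1+\kappa)^2}\kappa(P_1+CU_n)}\Big)^{\frac\kappa{1+\kappa}}.
\]
The first factor is finite by \eqref{GY}, and the second is bounded by the
Cauchy--Schwarz inequality and the estimates above.

So $A_n$ is bounded, and we may pass to the limit under the expectation. By
\eqref{GY} with $\theta\ell''(h)$ in place of $V$,
\[
A_n(v_n)\to\frac{2|\theta|\chi(1)}{\sqrt{4\pi\beta}}\;\E[X^q]\,
e^{-h(1)/2-q\theta d^2/2}\,\chi(1)^{-1/2}.
\]
By \eqref{endpoint}, we have $\chi(1)=d\,\phi(c+\theta d^2)$ and
$e^{-h(1)}=\frac\rho{1+\rho}e^{-\theta d^2}\phi(c+\theta d^2)$. Substituting these
values proves \eqref{amp}.

\subsection*{Step 4: The exponent}

Let $H_n=\lambda_{q,n}-q\Lambda_n$, which is non-negative on $\cD_n$. In a fixed
neighborhood of $d$, the derivatives $H_n'$ and $H_n''$ are bounded. For $v$ in a
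smaller fixed neighborhood and a large constant $C$, Taylor's formula gives
\[
0\le H_n\big(v-H_n'(v)/C\big)\le H_n(v)-H_n'(v)^2/(2C).
\]
Together with \eqref{dLam} and Proposition~\ref{prop:var}(ii), this yields
\begin{equation}\label{compare}
|S_n(h_{n,v})-q\Lambda_n(v)|\le C_1H_n(v)^{3/2},\qquad v\in J,
\end{equation}
where $C_1$ does not depend on the small number $\delta$. By
Proposition~\ref{prop:var}(iv), $H_n$ converges uniformly on $J$ to
$\lambda_q-q\Lambda$, whose only zero in $J$ is $d$. For small $\delta$, the right
side of \eqref{compare} is therefore at most $H_n(v)/2$.

Split $J$ into two parts. On $\{H_n\le n^{-3/4}\}$, the points $v$ tend to $d$
uniformly, and $n|S_n(h_{n,v})-q\Lambda_n(v)|\le C_1n^{-1/8}$. By \eqref{amp}, the
integrand of \eqref{local} is then uniformly
\[
(1+o(1))\,A(d)\sqrt{q\theta d/\pi}\;e^{nq\Lambda_n(v)} .
\]
On $\{H_n>n^{-3/4}\}$, both this expression and the integrand of \eqref{local} are
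$O(e^{n\lambda_{q,n}-n^{1/4}/2})$.

Finally, by Proposition~\ref{prop:var}(iv), $H_n$ has a zero at distance $o(1)$
from some point of $\cM$. Since $H_n''$ is bounded, the right side of
\eqref{uniform} is at least $C^{-1}e^{n\lambda_{q,n}}$. The contribution of
$\{H_n>n^{-3/4}\}$ is negligible in comparison. So is the error term in
\eqref{sumballs}, because $\lambda_{q,n}\to\lambda_q$. Summing \eqref{local} over
$d\in\cM$ proves \eqref{uniform}. \qed

\end{document}
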